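\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}

\begin{document}
\title[The Chentsov--Petz theorem for Finsler metrics]{The Chentsov--Petz theorem for Finsler metrics on quantum states and channels}
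\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Finsler metrics on quantum channels that decrease under superchannels and whose square is additive under tensor products. To each Petz monotone metric we attach an explicit jointly convex trace functional of the Choi matrix, and we prove that the square of every such Finsler metric is a unique mixture of these functionals. No continuity, convexity or bilinearity is assumed. On quantum states the same axioms force the metric to be Riemannian, so additivity can replace the inner product hypothesis in the theorems of Chentsov and Petz. For additive metrics, this solves the characterization problem for channels raised by Matsumoto.
\end{abstract}

\maketitle

\section{Introduction}

Monotone metrics quantify how well nearby quantum states can be told apart. Their classification by Petz presupposes an inner product on each tangent space, and it does not cover channels. We remove both restrictions for metrics that are additive under tensor products. Throughout, $M_n=M_n(\com)$ is the algebra of complex $n$-by-$n$ matrices, $\un$ is the identity, $\|\cdot\|$ is the operator norm, and $\tr_b:M_a\otimes M_b\to M_a$ is the partial trace. States are identified with their density matrices. Inner products are linear in the second variable, and UCP means unital completely positive.

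A \emph{model} is a pair $x=(J,X)$ of Hermitian matrices in some $M_a\otimes M_b$ such that
\[
J>0,\qquad \tr_bJ=\un,\qquad \tr_bX=0 .
\]
So $J$ is the Choi matrix of an interior point of the set of channels from $M_a$ to $M_b$, and $X$ is a tangent vector at that point. When $a=1$, $J$ is a faithful state and we call $x$ a \emph{state model}. For $y=(J',X')$ and $r>0$ put
\[
rx:=(J,rX),\qquad x\otimes y:=(J\otimes J',\,X\otimes J'+J\otimes X').
\]
A \emph{superchannel} is a completely positive map $S:M_a\otimes M_b\to M_{a'}\otimes M_{b'}$ such that $\tr_{b'}\circ S=\Lambda\circ\tr_b$ for some UCP map $\Lambda$. These are the operations obtained by pre- and post-processing a channel with the help of a quantum memory \cite{CDP}. For $a=a'=1$ they are the ordinary channels. We write $x\succeq y$ if $S(J)=J'$ and $S(X)=X'$ for some superchannel $S$.

An \emph{additive monotone metric} is a function $F$ from models of all sizes to $[0,\infty)$ such that
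\begin{enumerate}
\item[(F1)] $F(rx)=r^2F(x)$ for $r>0$;
\item[(F2)] $F(x)\ge F(y)$ whenever $x\succeq y$;
\item[(F3)] $F(x\otimes y)=F(x)+F(y)$.
\end{enumerate}
One should think of $F(x)$ as the squared length of $X$. We assume neither the triangle inequality nor any regularity.

\medskip

The first of our three main theorems says that on states these axioms already imply the parallelogram law.

\begin{thm}\label{thm:states}
A function $F$ from state models to $[0,\infty)$ satisfies {\rm(F1)--(F3)} if and only if there is a finite positive Borel measure $\nu$ on $[0,1/2]$ such that
\begin{equation}\label{eq:petz}
F(\sigma,X)=\int\sum_{j,k}\frac{|X_{jk}|^2}{t\lambda_j+(1-t)\lambda_k}\,d\nu(t),
\end{equation}
where $X$ is written in an eigenbasis of $\sigma$ and the $\lambda_j$ are the eigenvalues. The measure $\nu$ is unique.
\end{thm}

Let $\cP$ be the set of probability measures on $[0,1/2]$, which is compact and metrizable in the weak topology. The quadratic forms \eqref{eq:petz} with $\nu\in\cP$ are exactly the normalized symmetric monotone metrics of Petz \cite{Petz96,LR99}.

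\medskip

The second theorem extends each of them to channels. For a model $x=(J,X)$, a state $\rho$ on $M_a$ and $0\le t\le1$, let
\begin{equation}\label{eq:defK}
K_t(x;\rho):=\inf\ \tr\Big[(\rho\otimes\un)\big(tA^*J^{-1}A+(1-t)BJ^{-1}B^*\big)\Big],
\end{equation}
where the infimum runs over $A,B\in M_a\otimes M_b$ with $tA+(1-t)B=X$ and $\tr_bA=\tr_bB=0$. For $\nu\in\cP$ define
\begin{equation}\label{eq:defF}
F_\nu(x):=\sup_\rho\int K_t(x;\rho)\,d\nu(t).
\end{equation}

\begin{thm}\label{thm:functionals}
For every $\nu\in\cP$, the functional $F_\nu$ is an additive monotone metric. It is jointly convex in $(J,X)$, depends continuously on $\nu$, and equals \eqref{eq:petz} on state models. Moreover,
\begin{equation}\label{eq:regularization}
F_\nu(x)=\sup\big\{F_\nu(s)/n:\ n\ge1,\ s\text{ a state model},\ x^{\otimes n}\succeq s\big\}.
\end{equation}
\end{thm}

The proof is in Section \ref{sect:convexity}. For $\nu=\delta_{1/2}$, formula \eqref{eq:regularization} is the full rank case of the theorem of Zhou and Jiang \cite{ZJ}, which matches an upper bound of Fujiwara and Imai \cite{FI}. For $\nu=\delta_0$, the formula and the additivity are due to Hayashi \cite{Hayashi}.

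\medskip

The third theorem, which is the central one, says that these functionals generate everything.

\begin{thm}\label{thm:channels}
A function $F$ on models is an additive monotone metric if and only if
\begin{equation}\label{eq:main}
F(x)=\int_{\cP}F_\nu(x)\,d\mu(\nu)
\end{equation}
for a finite positive Borel measure $\mu$ on $\cP$. The measure $\mu$ is unique.
\end{thm}

Call $F$ \emph{normalized} if $\mu(\cP)=1$. The normalized metrics thus form a simplex whose extreme points correspond to the Petz metrics.

\begin{cor}\label{cor:main}
Let $F$ be a normalized additive monotone metric.
\begin{enumerate}
\item $F$ is jointly convex and continuous, and $F^{1/2}$ is a norm on each tangent space.
\item $F_{\delta_{1/2}}(x)\le F(x)\le F_{\delta_0}(x)=\|\tr_b(XJ^{-1}X)\|$.
\item For a classical channel, that is, for diagonal $J$ and $X$ with entries $J(j|k)$ and $X(j|k)$, we have $F(x)=\max_k\sum_jX(j|k)^2/J(j|k)$. In particular, $F$ is not Riemannian for any $a,b\ge2$.
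\item $F$ extends the Petz metric with measure $\nu$ if and only if $\mu$ has barycenter $\nu$. Such an extension is unique if and only if $\nu$ is a point mass.
\end{enumerate}
\end{cor}

Channels with singular Choi matrix are included in Proposition \ref{prop:boundary}, under the assumption of lower semicontinuity.

\medskip

We close the Introduction with the background of the problem. Chentsov \cite{Chentsov} showed that the Fisher metric is, up to a constant, the only monotone Riemannian metric on probability vectors. The quantum question was raised by Morozova and Chentsov \cite{MC} and answered by Petz \cite{Petz96}. Al-Rashed and Zegarli\'nski \cite{RZ} proposed to study monotone norms and Finsler structures instead, and Zhang \cite{Zhang} settled several of their conjectures. His joint convexity theorem \cite[Theorem 1.1]{Zhang} implies, by the usual passage from convexity to data processing, that the Schatten norms
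\begin{equation}\label{eq:zhang}
\|\sigma^{-p}X\sigma^{-q}\|_{1/(1-p-q)},\qquad 0<p,q\le1/2,\quad p+q<1,
\end{equation}
decrease under channels. They are Hilbertian only when $p+q=1/2$, so monotonicity alone does not produce an inner product. By Theorem \ref{thm:states}, monotonicity and additivity together do.

The problem of characterizing monotone metrics on channels was raised by Matsumoto \cite{Mat1,Mat2}. He observed that such metrics cannot be Riemannian, and he identified the smallest and the largest ones under several sets of axioms. For probability vectors he also characterized the Fisher metric without an inner product, using additivity on tensor powers and an asymptotic lower semicontinuity axiom. Our axioms differ from his: we ask for additivity on all tensor products and for no continuity.

Two further lines of work are close to ours. Yamaguchi and Tajima \cite{YT} showed that a one-parameter family of Fisher informations governs the conversion of quantum Gaussian shift models, and hence the approximate asymptotic conversion of unitary state models. Lemma \ref{lem:gaussian} below is a result of the same kind. Additive divergences of pairs of states were classified in \cite{MPST} in the commutative case, and their quantum R\'enyi extensions were recently characterized by Roy \cite{Roy}.

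The main obstacle here is that (F2) concerns \emph{exact} conversions, whereas central limit theorems give approximate ones. For channels, the conversion must also be exact on all inputs at once. In Section \ref{sect:lifting} we show that maps into a limit algebra lift to exact superchannels. In Section \ref{sect:bound} we deduce from the axioms a dimension-free bound that replaces continuity. These two facts yield a comparison principle in Section \ref{sect:comparison}, and the classification follows in Section \ref{sect:classification}.

\section{Convexity and monotonicity results}\label{sect:convexity}

This section is devoted to Theorem \ref{thm:functionals}. We begin with a change of variables that is used in the rest of the paper. For a model $x=(J,X)$ put $d=ab$ and
\[
\Theta(Z):=\tr_b(J^{1/2}ZJ^{1/2}),\qquad \cT:=\ker\Theta,\qquad L:=J^{-1/2}XJ^{-1/2}.
\]
Then $\Theta:M_d\to M_a$ is UCP, and the \emph{score} $L$ lies in the Hermitian part $\cT_h$ of $\cT$. The map $\Theta$ has the completely positive right inverse $\iota(Y)=b^{-1}J^{-1/2}(Y\otimes\un)J^{-1/2}$.

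Let $\cS$ be the set of states on $M_d$ that vanish on $\cT$. Every $\omega\in\cS$ satisfies $\omega=(\omega\circ\iota)\circ\Theta$. Hence $\cS$ consists of the states $\omega_\rho:=\rho\circ\Theta$, with densities $J^{1/2}(\rho\otimes\un)J^{1/2}$, where $\rho$ is a state on $M_a$. Primes will mark the objects attached to a second model $y$. A UCP map $\Psi:M_d\to M_{d'}$ is called \emph{admissible} if $\Psi(\cT)\subset\cT'$.

\begin{lem}\label{lem:admissible}
We have $x\succeq y$ if and only if $\Psi(L)=L'$ for some admissible $\Psi$. Tensor products of admissible maps are admissible.
\end{lem}

\begin{proof}
Under the correspondence $S(Y)=J'^{1/2}\Psi(J^{-1/2}YJ^{-1/2})J'^{1/2}$, the conditions on $S$ say that $\Psi$ is UCP, that $\Psi(L)=L'$, and that $\Theta'\Psi=\Lambda\Theta$ for a UCP map $\Lambda$. The last condition passes to tensor products and implies $\Psi(\cT)\subset\cT'$. Conversely, if $\Psi$ is admissible, then $\Lambda=\Theta'\Psi\iota$ is completely positive and satisfies $\Theta'\Psi=\Lambda\Theta$. Evaluating at $\un$ shows that $\Lambda$ is unital.
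\end{proof}

The model $x\otimes y$ has the map $\Theta\otimes\Theta'$ and the score $L\otimes\un+\un\otimes L'$. For $Z\in M_d$ let $Z^{(i)}$ be the copy of $Z$ in the $i$-th factor of $M_d^{\otimes n}$, and put $Z_n:=n^{-1/2}\sum_iZ^{(i)}$. The model
\[
x_n:=n^{-1/2}x^{\otimes n}
\]
has score $L_n$, and we write $\cT_n:=\ker\Theta^{\otimes n}$. Axioms (F1) and (F3) give $F(x_n)=F(x)$.

We denote by $[\sigma,\ell]$ the state model with state $\sigma$ and score $\ell$. If $\varphi\in\cS$ is faithful, then the identity map shows that $x\succeq[\varphi,L]$.

For a positive functional $\omega$ on $M_d$ define
\begin{equation}\label{eq:K}
K_t(x;\omega):=\inf\big\{t\,\omega(Y^*Y)+(1-t)\,\omega(ZZ^*):\ Y,Z\in\cT,\ tY+(1-t)Z=L\big\}.
\end{equation}
For $\omega=\omega_\rho$ this is \eqref{eq:defK}, with $A=J^{1/2}YJ^{1/2}$ and $B=J^{1/2}ZJ^{1/2}$. It is increasing and positively homogeneous in $\omega$, and it is at most $\omega(L^2)$. The substitution $(Y,Z)\mapsto(Z^*,Y^*)$ gives $K_t=K_{1-t}$. For a state model $s$ the set $\cS$ is a single point, and we write $K_t(s)$.

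\begin{lem}\label{lem:minimizer}
The function $t\mapsto K_t(x;\omega)$ is upper semicontinuous. For faithful $\omega$, the infimum in \eqref{eq:K} is attained at a pair $(Y,Z)$ that depends smoothly on $t\in[0,1]$ and $\omega$, and that satisfies
\begin{equation}\label{eq:stationary}
\omega(EY)=\omega(ZE)\quad\text{for all }E\in\cT,\qquad K_t(x;\omega)=\omega(Y^*L).
\end{equation}
\end{lem}

\begin{proof}
The competitors in \eqref{eq:K} are $Y=L+(1-t)H$, $Z=L-tH$ with $H\in\cT$, and their value is
\[
\omega(L^2)+t(1-t)\big[2\re\omega(LH-HL)+(1-t)\omega(H^*H)+t\omega(HH^*)\big].
\]
This is continuous in $t$, which gives the first claim. For faithful $\omega$ the bracket is a strictly convex quadratic function of $H$, so its minimizer is unique and smooth in $(t,\omega)$. The derivative of the bracket in the direction $E$ is $2\re[\omega(E^*Y)-\omega(ZE^*)]$. Since $\cT$ is a self-adjoint complex subspace, the first identity follows. Taking $E=Z^*$ gives $\omega(Y^*Z)=\omega(ZZ^*)$, and the second identity follows from $L=tY+(1-t)Z$.
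\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:functionals}]
Axiom (F1) is clear. Let $\Psi$ be admissible with $\Psi(L)=L'$, and let $\omega'\in\cS'$. Then $\omega'\circ\Psi\in\cS$, and the Schwarz inequality for $\Psi$ gives $K_t(y;\omega')\le K_t(x;\omega'\circ\Psi)$. This proves (F2).

For (F3), let $\omega$ be a state vanishing on $\ker(\Theta\otimes\Theta')$. Its marginals $\omega_1,\omega_2$ lie in $\cS,\cS'$, and $\omega$ vanishes on $\cT\otimes\cT'$. Competitors of the form $Y_1\otimes\un+\un\otimes Y_2$, $Z_1\otimes\un+\un\otimes Z_2$ therefore give
\[
K_t(x\otimes y;\omega)\le K_t(x;\omega_1)+K_t(y;\omega_2).
\]
Equality holds when $\omega=\omega_1\otimes\omega_2$. Indeed, the maps $\id\otimes\omega_2$ and $\omega_1\otimes\id$ send a competitor $(Y,Z)$ for $x\otimes y$ to competitors $(Y_1,Z_1)$ for $x$ and $(Y_2,Z_2)$ for $y$. The matrices $Y_1\otimes\un$, $\un\otimes Y_2$ and $Y-Y_1\otimes\un-\un\otimes Y_2$ are orthogonal for the form $\omega(A^*B)$. Hence $\omega(Y^*Y)\ge\omega_1(Y_1^*Y_1)+\omega_2(Y_2^*Y_2)$, and similarly for $\omega(ZZ^*)$. This proves (F3).

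The map $(A,J)\mapsto A^*J^{-1}A$ is jointly operator convex \cite{LR74}, and the constraints in \eqref{eq:defK} are linear in $(A,B,X)$. So $K_t(x;\rho)$ is jointly convex in $(J,X)$, and so is $F_\nu$.

For continuity in $\nu$, fix a faithful $\omega_0\in\cS$. Restricting the supremum in \eqref{eq:defF} to $(1-\varepsilon)\cS+\varepsilon\omega_0$ gives a continuous function of $\nu$, by Lemma \ref{lem:minimizer} and compactness. This function lies between $(1-\varepsilon)F_\nu(x)$ and $F_\nu(x)\le\|L\|^2$, so it converges to $F_\nu(x)$ uniformly as $\varepsilon\to0$.

For a state model, the first identity in \eqref{eq:stationary} also holds for $E=\un$, and thus $Y\sigma=\sigma Z$. It follows that $Y_{jk}=\lambda_jL_{jk}/(t\lambda_j+(1-t)\lambda_k)$. Now $K_t=\sigma(Y^*L)$ gives \eqref{eq:petz}.

It remains to prove \eqref{eq:regularization}, which by (F1) can be written as
\begin{equation}\label{eq:reg2}
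F_\nu(x)=\sup\{F_\nu(s):\ s\text{ a state model with }x_n\succeq s\text{ for some }n\}.
\end{equation}
The inequality $\ge$ follows from the axioms. For the converse we may assume $a\ge2$, and we integrate by parts as in the van Trees inequality \cite{GL}. Let $u$ be a smooth real function with compact support in the set of faithful states on $M_a$, with $\int u^2\,d\rho=1$. Put
\[
\varphi^n:=\int\omega_\rho^{\otimes n}u(\rho)^2\,d\rho,\qquad s^n:=[\varphi^n,L_n].
\]
Then $x_n\succeq s^n$. Fix $t$, and let $Y=Y(\rho)$, $Z=Z(\rho)$ be the minimizers of Lemma \ref{lem:minimizer} for $\omega_\rho$. By \eqref{eq:stationary}, the matrix $Y\omega_\rho-\omega_\rho Z$ annihilates $\cT$ under the trace pairing. So it equals $J^{1/2}(G\otimes\un)J^{1/2}$ for a smooth function $G=G(\rho)\in M_a$. Taking traces gives $\tr G=0$, so $G$ is a complex vector field on the faithful states. By the Leibniz rule,
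\[
Y_n\omega_\rho^{\otimes n}-\omega_\rho^{\otimes n}Z_n=n^{-1/2}\,\partial_G\big(\omega_\rho^{\otimes n}\big).
\]
With $g:=2\partial_Gu+u\operatorname{div}G$, integration by parts yields
\[
M:=\int Y_n\omega_\rho^{\otimes n}u^2\,d\rho=\int\omega_\rho^{\otimes n}\big(uZ_n-n^{-1/2}g\big)u\,d\rho .
\]
The first expression and \eqref{eq:stationary} show that $\tr[M^*L_n]=k$, where $k:=\int K_t(x;\omega_\rho)u^2\,d\rho$.

Now take any decomposition $L_n=t\tilde Y+(1-t)\tilde Z$. Use the first expression for $M$ in $\tr[M^*\tilde Y]$ and the second in $\tr[M^*\tilde Z]$. Since $\omega_\rho(Y)=\omega_\rho(Z)=0$, the Cauchy--Schwarz inequality gives
\[
k^2\le\Big(k+\frac1n\int|g|^2\,d\rho\Big)\Big(t\varphi^n(\tilde Y^*\tilde Y)+(1-t)\varphi^n(\tilde Z\tilde Z^*)\Big).
\]
Hence $\liminf_nK_t(s^n)\ge k$. By Fatou's lemma, the right side of \eqref{eq:reg2} is at least $\iint K_t(x;\omega_\rho)u^2\,d\rho\,d\nu(t)$. Let $u^2$ concentrate at a faithful state. As seen above, faithful states suffice in \eqref{eq:defF}, so \eqref{eq:reg2} follows.
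\end{proof}

\section{Lifting from the fluctuation algebra}\label{sect:lifting}

Fix a channel with data $(M_d,\Theta,\cT,\cS)$. We construct a $C^*$-algebra that describes its large tensor powers on all inputs simultaneously. It combines the fluctuation algebras of \cite{GVV} with the mean-field algebras of \cite{RW}.

Consider the $C^*$-algebra of bounded sequences $(T_m)$, $T_m\in M_d^{\otimes m}$, modulo null sequences. Its norm is $\limsup_m\|T_m\|$. For $H\in\cT_h$ and $R\in M_d$, let $w(H,R)$ be the class of
\[
\big(\un+iH/\sqrt m+R/m\big)^{\otimes m}.
\]
Each factor has norm at most $1+O(1/m)$. So the sequence is bounded, and a change of size $o(1/m)$ in the factor does not change the class. Therefore
\begin{equation}\label{eq:w}
w(H,R)w(H',R')=w(H+H',R+R'-HH'),\qquad w(H,R)^*=w(-H,R^*).
\end{equation}
The closed span $\fA$ of these elements is a unital $C^*$-algebra. For $\omega\in\cS$, the formula $\gamma_\omega(T):=\lim_m\omega^{\otimes m}(T_m)$ defines a state on $\fA$, with
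\[
\gamma_\omega(w(H,R))=e^{\omega(R)}.
\]
In particular, $\omega\mapsto\gamma_\omega(T)$ is continuous for each $T\in\fA$.

Let $\overline R$ be the class of $m^{-1}\sum_iR^{(i)}$. Then $w(0,rR)=\exp(r\overline R)$ for all real $r$, so $\overline R$ belongs to the center of $\fA$. The map $R\mapsto\overline R$ is unital and positive, so each character of the center induces a state on $M_d$. Let $\Sigma$ be the set of all states on $M_d$. Gelfand duality now gives a unital $*$-homomorphism $f\mapsto\hat f$ from $C(\Sigma)$ to the center of $\fA$ that sends the function $\omega\mapsto\omega(R)$ to $\overline R$. By \eqref{eq:w} and the Stone--Weierstrass theorem,
\begin{equation}\label{eq:central}
\gamma_\omega(\hat fT)=f(\omega)\gamma_\omega(T),\qquad\omega\in\cS,\ T\in\fA.
\end{equation}
For $f\in C(\cS)$ we define $\hat f$ by first composing $f$ with the nearest point projection $\Sigma\to\cS$.

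The next lemma is what makes exact conversions possible.

\begin{lem}\label{lem:distance}
If $(T_m)$ represents $T\in\fA$, then
\[
\limsup_m\|\Theta^{\otimes m}(T_m)\|\le\limsup_m\operatorname{dist}(T_m,\cT_m)\le\max_{\omega\in\cS}|\gamma_\omega(T)|.
\]
\end{lem}

\begin{proof}
The first inequality holds because $\Theta^{\otimes m}$ is a contraction with kernel $\cT_m$. Both sides of the second are $1$-Lipschitz functions of $T$. So we may assume that $T=\sum_jc_jw(H_j,R_j)$ is a finite sum, with its defining representative. Put $f(\omega)=\sum_jc_je^{\omega(R_j)}$ for $\omega\in\Sigma$.

Choose Hermitian contractions $E_1,\dots,E_r$ spanning $\cT$. For $N\ge1$ expand
\[
\chi_N(\omega):=\prod_{k=1}^r\cos^N\omega(E_k)=\sum_lq_le^{i\omega(G_l)},\qquad G_l\in\cT_h,\quad\sum_lq_l=1.
\]
The sequence
\[
D_m:=\sum_{j,l}c_jq_l\big(\un+(R_j+iG_l)/m\big)^{\otimes m}
\]
represents $\widehat{f\chi_N}$, and
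\[
\Theta^{\otimes m}(D_m)=\sum_jc_j\big(\un+\Theta(R_j)/m\big)^{\otimes m}=\Theta^{\otimes m}(T_m).
\]
Hence $\limsup_m\operatorname{dist}(T_m,\cT_m)\le\max_\Sigma|f|\chi_N$. The functions $\chi_N$ decrease to the indicator of $\cS$. By compactness, the right side tends to $\max_{\cS}|f|$ as $N\to\infty$.
\end{proof}

\begin{prop}\label{prop:lifting}
Let $(M_{d^0},\cT^0)$ be the data of another channel. Suppose that $\Psi:M_{d^0}\to\fA$ is UCP and that $\gamma_\omega\circ\Psi$ vanishes on $\cT^0$ for all $\omega\in\cS$. Then there are admissible maps $\Psi_m:M_{d^0}\to M_d^{\otimes m}$ such that $(\Psi_m(Z))$ represents $\Psi(Z)$ for every $Z$.
\end{prop}

\begin{proof}
Take a Hermitian basis of $M_{d^0}$ that contains $\un$ and a basis of $\cT^0$. For each basis element $Z$ choose a Hermitian representative of $\Psi(Z)$. We take the identity when $Z=\un$. When $Z\in\cT^0$ we take a representative with terms in $\cT_m$, as Lemma \ref{lem:distance} permits.

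This defines unital linear maps $\Psi^0_m$ with $\Psi_m^0(\cT^0)\subset\cT_m$. Their Choi matrices are Hermitian and represent a positive element, so they are bounded below by $-o(1)$. Let $\varphi$ be a faithful state vanishing on $\cT^0$. The Choi matrix of $Z\mapsto\varphi(Z)\un$ is bounded below by a positive constant independent of $m$. Hence $\Psi_m:=(1-\delta_m)\Psi_m^0+\delta_m\varphi(\cdot)\un$ is admissible for suitable $\delta_m\to0$.
\end{proof}

The case $\cT^0=\{0\}$, which belongs to a channel with one-dimensional output, shows that every UCP map from a matrix algebra to $\fA$ has UCP lifts.

We recall some standard facts about the canonical commutation relations \cite{Petz90}. Let $V$ be a finite-dimensional real space and $\Gamma$ a positive semi-definite sesquilinear form on its complexification. The \emph{Gaussian system} of $(V,\Gamma)$ consists of unitaries $W(\xi)$, $\xi\in V$, and a cyclic unit vector $\Omega$ such that
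\begin{equation}\label{eq:weyl}
W(\xi)W(\zeta)=e^{-i\im\Gamma(\xi,\zeta)}W(\xi+\zeta),\qquad\langle\Omega,W(\xi)\Omega\rangle=e^{-\Gamma(\xi,\xi)/2}.
\end{equation}
It exists and is unique up to unitary equivalence. One has $W(r\xi)=e^{ir\Phi(\xi)}$, where the self-adjoint operator $\Phi(\xi)$ is a centered Gaussian of variance $\Gamma(\xi,\xi)$ in the state $\Omega$.

Let $(\pi_\omega,\Omega_\omega)$ be the GNS representation of $\gamma_\omega$ and put $\cM_\omega:=\pi_\omega(\fA)''$. We also write $\gamma_\omega$ for the vector state on $\cM_\omega$. By \eqref{eq:central}, $\pi_\omega(\hat f)$ is the scalar $f(\omega)$. So by \eqref{eq:w} the unitaries $W_\omega(H):=\pi_\omega(w(H,-H^2/2))$ generate $\cM_\omega$, and they form the Gaussian system of $\cT_h$ with the form $\omega(H^*H')$. Its fields are denoted by $\Phi_\omega(H)$.

\begin{lem}\label{lem:kaplansky}
Let $\beta:M_N\to\cM_\omega$ be UCP and $\delta>0$. There is a UCP map $\tilde\beta:M_N\to\fA$ such that $\|(\pi_\omega(\tilde\beta(Z))-\beta(Z))\Omega_\omega\|\le\delta\|Z\|$ for all $Z$.
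\end{lem}

\begin{proof}
Factor the Choi matrix of $\beta$ as $\beta(e_{jk})=\sum_lv_{lj}^*v_{lk}$ with $v_{lj}\in\cM_\omega$. Regard $v=(v_{lj})$ as a column of length $N^2$. Then $v^*v=\un$ and $\beta(Z)=v^*(\un_N\otimes Z)v$. By Kaplansky's density theorem, $v$ is a strong-$*$ limit of columns $\pi_\omega(\tilde v)$, where $\tilde v$ is a contractive column over $\fA$. For $\tilde v$ far enough along this net, take
\[
\tilde\beta(Z)=\tilde v^*(\un_N\otimes Z)\tilde v+Z_{11}(\un-\tilde v^*\tilde v).\qedhere
\]
\end{proof}

\section{A dimension-free bound}\label{sect:bound}

In this section and the next, $F$ satisfies (F1)--(F3) either on all models or on state models only. In the second case all given models are understood to be state models, and the proofs then evaluate $F$ only at state models.

When the underlying channel is clear, $F[L]$ denotes the value of $F$ at the model with score $L$. A centered random variable $\xi$ on a finite probability space with positive weights $p$ is identified with the state model $[\operatorname{diag}p,\operatorname{diag}\xi]$. Let $\mathsf c$ be a uniform random sign, and put
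\[
\kappa:=F(\mathsf c),\qquad C:=2\cdot200^2\kappa .
\]

\begin{lem}\label{lem:triangle}
For scores $L,\tilde L$ over the same channel,
\[
F[L+\tilde L]^{1/3}\le F[L]^{1/3}+F[\tilde L]^{1/3}\qquad\text{and}\qquad F[L]\le\kappa\|L\|^2.
\]
\end{lem}

\begin{proof}
For $\varphi\in\cS$ and $0<r<1$, the admissible map $r(\id\otimes\varphi)+(1-r)(\varphi\otimes\id)$ sends $r^{-1}L\otimes\un+(1-r)^{-1}\un\otimes\tilde L$ to $L+\tilde L$. So $F[L+\tilde L]\le r^{-2}F[L]+(1-r)^{-2}F[\tilde L]$. The first claim follows by optimizing in $r$.

By (F1), $F[0]=0$. If $B=\|L\|>0$, then
\begin{equation}\label{eq:coin}
M_2\ni Z\mapsto\tfrac12Z_{11}(\un+L/B)+\tfrac12Z_{22}(\un-L/B)
\end{equation}
is admissible and sends $B\mathsf c$ to $L$. This gives the second claim.
\end{proof}

\begin{lem}\label{lem:classical}
For every centered random variable $\xi$ as above, $F(\xi)\le C\,\E\xi^2$.
\end{lem}

\begin{proof}
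First suppose that a centered variable $\zeta$ satisfies $\E e^{r\zeta}\le e^{r^2/2}$ for all real $r$. We use the well-known comparison with a standard Gaussian $G$. Let $u\ge0$. The inequality $z_+\le e^{rz-1}/r$ with $r=u+1$ gives $\E(\pm\zeta-u)_+\le e^{-u^2/2}$. On the other hand,
\[
\E(200G-u)_+\ge200\,\mathbb P\big(G\ge1+\tfrac u{200}\big)\ge\frac{200}{\sqrt{2\pi}}\,e^{-4-(u/200)^2}>e^{-u^2/2}.
\]
By the central limit theorem, $\E(200\mathsf c_n-u)_+\to\E(200G-u)_+$ uniformly on compact sets. Since $\zeta$ is bounded, for large $n$ we get $\E(\pm\zeta-u)_+\le\E(200\mathsf c_n-u)_+$ for all $u\ge0$.

Both variables are centered and $\mathsf c_n$ is symmetric, so $\zeta$ is below $200\mathsf c_n$ in the convex order. By the martingale characterization of this order \cite{Strassen}, there is a coupling with $\E[200\mathsf c_n\mid\zeta]=\zeta$. Taking the diagonal and then this conditional expectation is an admissible map. Hence $F(\zeta)\le200^2\kappa$.

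Now let $v=\E\xi^2$ and $B=\max|\xi|$, where we may assume $B>0$. We average over many scales. With independent copies $\xi_{ij}$ of $\xi$, put
\[
S:=\sum_{j=1}^M2^{-j}\sum_{i=1}^{4^j}\xi_{ij},\qquad\text{so that}\qquad F(S)=MF(\xi).
\]
We have $\log\E e^{r\xi}\le vr^2$ if $B|r|\le1$, and $\log\E e^{r\xi}\le B|r|$ always. Therefore
\[
\log\E e^{rS}\le Mvr^2+\sum_{j\ge1:\ 2^j<B|r|}2^jB|r|\le(Mv+2B^2)r^2 .
\]
The first part of the proof gives $MF(\xi)\le C(Mv+2B^2)$. Divide by $M$ and let $M\to\infty$.
\end{proof}

\begin{rem}
Related characterizations of the variance, by additivity and monotonicity in the convex order, appear in \cite{PST,Whitmeyer}. Here only finitely valued variables are available, and homogeneity is used to compensate.
\end{rem}

The sequence $(L_m)$ is unbounded in general, so we replace it by an element of $\fA$. For $0<\varepsilon\le1$ let
\[
T_{\varepsilon,m}:=\varepsilon^{-1}\im\big(\un+i\varepsilon L/\sqrt m\big)^{\otimes m}\in\cT_m,
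\]
and let $T_\varepsilon\in\fA$ be its class. In terms of the unitary $U:=w(\varepsilon L,-\varepsilon^2L^2/2)$,
\begin{equation}\label{eq:Teps}
T_\varepsilon=\exp\big(\varepsilon^2\overline{L^2}/2\big)\,\varepsilon^{-1}\im U .
\end{equation}

\begin{lem}\label{lem:tail}
For all $m$, we have $F[L_m-T_{\varepsilon,m}]\le C\varepsilon^4e^{\|L\|^2}$. Consequently, for every Hermitian $Q\in\cT_m$,
\begin{equation}\label{eq:approx}
F[L]^{1/3}\le F[Q]^{1/3}+F[T_{\varepsilon,m}-Q]^{1/3}+\big(C\varepsilon^4e^{\|L\|^2}\big)^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
We may assume $B=\|L\|>0$. The matrix $L_m-T_{\varepsilon,m}$ is the sum of the monomials $\pm\varepsilon^{k-1}m^{-k/2}\prod_{i\in I}L^{(i)}$ over the sets $I$ of odd size $k\ge3$. So it is the image, under the $m$-th tensor power of \eqref{eq:coin}, of the same polynomial in $m$ independent copies of $B\mathsf c$. That polynomial is centered, and its variance is at most $\sum_{k\ge3}\varepsilon^{2k-2}B^{2k}/k!\le\varepsilon^4e^{B^2}$. Lemma \ref{lem:classical} gives the first claim. The second follows from Lemma \ref{lem:triangle} and $F[L]=F[L_m]$.
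\end{proof}

\begin{prop}\label{prop:bound}
For every model $x$, we have $F(x)\le C\|\Theta(L^2)\|$.
\end{prop}

\begin{proof}
Assume $L\ne0$ and let $v:=\|\Theta(L^2)\|=\max_{\omega\in\cS}\omega(L^2)>0$. We add noise so that the variance no longer depends on the input. Put $u(\omega):=(v-\omega(L^2))^{1/2}$ on $\cS$. With $G$ a standard Gaussian, define a UCP map from the continuous functions on the unit circle to $\fA$ by
\[
\Upsilon(f):=\E f\big(Ue^{i\varepsilon G\hat u}\big).
\]
For $k\in\mathbb Z$ we have $\Upsilon(z^k)=U^k\exp(-k^2\varepsilon^2\hat u^2/2)$, so $\gamma_\omega(\Upsilon(z^k))=e^{-k^2\varepsilon^2v/2}$. Thus for every $\omega\in\cS$, the state $\gamma_\omega\circ\Upsilon$ is the law $\mathfrak m$ of $e^{i\varepsilon\sqrt vG}$.

The function $h(z)=\varepsilon^{-1}\im z$ satisfies $\mathfrak m(h)=0$ and $\mathfrak m(h^2)\le v$. By \eqref{eq:Teps}, $\|\Upsilon(h)-T_\varepsilon\|=O(\varepsilon)$.

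Choose a continuous partition of unity $f_1,\dots,f_N$ on the circle, with each $f_j\neq0$, such that $h$ oscillates by at most $\varepsilon$ on the support of each $f_j$. Put $p_j=\mathfrak m(f_j)>0$ and $\xi_j=\mathfrak m(f_jh)/p_j$. Then $\xi$ is centered for the weights $p$, its variance is at most $v$, and $|\sum_j\xi_jf_j-h|\le\varepsilon$.

The UCP map $\Psi(Z):=\sum_jZ_{jj}\Upsilon(f_j)$ satisfies $\gamma_\omega\circ\Psi=\operatorname{diag}p$ for all $\omega\in\cS$. Proposition \ref{prop:lifting} gives admissible lifts $\Psi_m$. By Lemmas \ref{lem:classical} and \ref{lem:triangle},
\[
F[\Psi_m(\xi)]\le F(\xi)\le Cv,\qquad\limsup_mF[T_{\varepsilon,m}-\Psi_m(\xi)]\le\kappa\|T_\varepsilon-\Psi(\xi)\|^2=O(\varepsilon^2).
\]
Apply \eqref{eq:approx} with $Q=\Psi_m(\xi)$. Then let $m\to\infty$, and finally $\varepsilon\to0$.
\end{proof}

\section{A comparison principle}\label{sect:comparison}

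Our aim is to show that inequalities valid for all the $F_\nu$ are inherited by $F$. We pass from copies of a model $x$ to a model $y$ in three stages: to a state model, then to a finite-dimensional part of its Gaussian limit, and then to the Gaussian limit of $y$ at a given input. Each stage is one lemma.

\begin{lem}\label{lem:minimax}
Let $g\in C[0,1/2]$ satisfy $\int g\,d\nu<F_\nu(x)$ for all $\nu\in\cP$. Then there are $n\ge1$ and a state model $s$ such that $x_n\succeq s$ and $K_t(s)>g(t)$ for all $t\in[0,1/2]$.
\end{lem}

\begin{proof}
Let $\mathcal K\subset C[0,1/2]$ be the set of functions $t\mapsto K_t(s)$, where $x_n\succeq s$ for some $n$. If $x_n\succeq s$ and $x_m\succeq\tilde s$, then $x_{2nm}\succeq2^{-1/2}(s_m\otimes\tilde s_n)$. So $\mathcal K$ is midpoint convex, and its closure is convex.

Suppose that $\mathcal K$ misses the open convex set $\{h:h>g\}$. Then so does its closure, and the Hahn--Banach theorem gives a non-zero real measure $\nu$ with $\int k\,d\nu\le\int h\,d\nu$ for all $k\in\mathcal K$ and $h>g$. Such a measure is positive, so we may take $\nu\in\cP$. Now \eqref{eq:reg2} gives $F_\nu(x)\le\int g\,d\nu$, a contradiction.
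\end{proof}

For a state model $s=[\sigma,\ell]$ on $M_d$, we write $\cM,\gamma,\Omega,W,\Phi$ for the objects of Section \ref{sect:lifting} at the unique point $\sigma$ of $\cS$. The next lemma is a version of quantum local asymptotic normality \cite{GJ,KG} in which the base state is preserved exactly.

\begin{lem}\label{lem:finite}
Let $s=[\sigma,\ell]$ be a state model and $\eta>0$. There are a state model $[\tau,\ell^\flat]$ on some $M_N$ and a UCP map $\beta_0:M_N\to\cM$ with the following properties.
\begin{enumerate}
\item $\gamma\circ\beta_0=\tau$ and $\|\beta_0(\ell^\flat)\Omega-\Phi(\ell)\Omega\|<\eta$.
\item For all large $n$ there is a UCP map $\theta_n:M_d^{\otimes n}\to M_N$ with $\tau\circ\theta_n=\sigma^{\otimes n}$ and $\|\theta_n(\ell_n)-\ell^\flat\|<\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma=\operatorname{diag}(\lambda_j)$. For the form $\sigma(\xi^*\zeta)$, the space $\cT_h$ is the orthogonal sum of its elements commuting with $\sigma$ and of the planes spanned by $e_{jk}+e_{kj}$ and $i(e_{jk}-e_{kj})$, for $\lambda_j>\lambda_k$. On the first summand the form is real, and the Gaussian system generates $L^\infty$ of a Gaussian measure. Each plane gives a harmonic oscillator $B(\ell^2(\mathbb N))$ in the Gibbs state with weights proportional to $(\lambda_k/\lambda_j)^r$, $r\ge0$. The pair $(\cM,\gamma)$ is the tensor product of these systems.

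Each of them has an increasing sequence of finite-dimensional unital subalgebras with strongly dense union and with state-preserving conditional expectations. One takes step functions in the first case, and $M_r\oplus\com$ in the second. So there is a finite-dimensional subalgebra $\cD\subset\cM$, with a $\gamma$-preserving conditional expectation $\theta:\cM\to\cD$, such that $\Phi(\ell)\Omega$ has distance less than $\eta$ from $\cD\Omega$.

Let $\ell^\flat\in\cD$ be the limit of $\theta(\Phi(\ell)1_{\{|\Phi(\ell)|\le r\}})$ as $r\to\infty$. It is Hermitian and centered, and $\ell^\flat\Omega$ is the projection of $\Phi(\ell)\Omega$ onto $\cD\Omega$. Realize $\cD$ as a block diagonal subalgebra of some $M_N$. Let $\beta_0:M_N\to\cD\subset\cM$ be the pinching, and let $\tau:=\gamma\circ\beta_0$, which is faithful. This proves (1). We choose a basis in which $\tau=\operatorname{diag}(\tau_j)$.

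For (2) we use the commutant of $\cM$. Let $\psi=\sum_j\lambda_j^{1/2}e_j\otimes e_j$, and consider the symmetric Fock space over $\psi^\perp$, with vacuum $\Omega$. Each of the real subspaces $(\cT_h\otimes\un)\psi$ and $(\un\otimes\cT_h)\psi$ spans $\psi^\perp$ over $\com$. So the Weyl operators of each have $\Omega$ as a cyclic vector, and form a copy of the Gaussian system of $\sigma$. The two subspaces are symplectically orthogonal, and each has half the real dimension of $\psi^\perp$. By Araki's duality theorem \cite{Araki}, the commutant of the Weyl operators of a real subspace is generated by those of its symplectic complement. We may therefore take the first copy for $\cM$, and then $\cM'=\pi'(\fA)''$, where $\pi'$ is the GNS representation of $\gamma$ given by the second copy.

For $T\in\fA$ with representative $(T_n)$, we claim that
\begin{equation}\label{eq:joint}
\lim_n\langle\psi^{\otimes n},(\ell_n\otimes T_n)\psi^{\otimes n}\rangle=\langle\Phi(\ell)\Omega,\pi'(T)\Omega\rangle .
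\end{equation}
For $T=w(H,R)$, both sides equal $i\langle\psi,(\ell\otimes H)\psi\rangle e^{\sigma(R)}$. The general case follows by density, because $\|(\ell_n\otimes\un)\psi^{\otimes n}\|^2=\sigma(\ell^2)$.

Regard $\theta$ as a map into $M_N$, so that $\tau\circ\theta=\gamma$. For large $c$ the map $c\tau(\cdot)\un-\id$ is completely positive on $M_N$, and hence so is $c\gamma(\cdot)\un-\theta$ on $\cM$. The minimal Stinespring representation of $\gamma(\cdot)\un$ is $Z\mapsto Z\otimes\un_N$. So Arveson's Radon--Nikodym theorem \cite[Theorem 1.4.2]{Arveson} gives a positive matrix $(P_{jk})\in M_N(\cM')$ with
\[
\theta(Z)_{jk}=\langle\Omega,ZP_{jk}\Omega\rangle,\qquad Z\in\cM .
\]
In particular, $\langle\Omega,P_{jk}\Omega\rangle=\delta_{jk}$ and $\langle\Phi(\ell)\Omega,P_{jk}\Omega\rangle=\ell^\flat_{jk}$. Since $\tau\circ\theta=\gamma$ and $\Omega$ is cyclic for $\cM$, we also have $\sum_j\tau_jP_{jj}=\un$. Thus $\alpha(e_{jk}):=(\tau_j\tau_k)^{1/2}P_{jk}$ defines a UCP map $M_N\to\cM'$.

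Approximate $\alpha$ within $\delta$ by Lemma \ref{lem:kaplansky}, and lift the result to UCP maps $\alpha_n:M_N\to M_d^{\otimes n}$ by Proposition \ref{prop:lifting}. Define
\[
\theta_n^0(Z)_{jk}:=(\tau_j\tau_k)^{-1/2}\big\langle\psi^{\otimes n},(Z\otimes\alpha_n(e_{jk}))\psi^{\otimes n}\big\rangle .
\]
This map is completely positive because the Choi matrix of $\alpha_n$ is positive. It satisfies $\tau\circ\theta_n^0=\sigma^{\otimes n}$ because $\alpha_n$ is unital. By the definition of $\gamma$ and by \eqref{eq:joint},
\[
\lim_n\theta_n^0(\un)=\un+O(\delta),\qquad\lim_n\theta_n^0(\ell_n)=\ell^\flat+O(\delta),
\]
with constants depending only on $\tau$ and $s$. Put $c_n=\|\theta_n^0(\un)\|^{-1}$. If $\delta$ is small enough, the maps
\[
\theta_n:=c_n\theta_n^0+\sigma^{\otimes n}(\cdot)\big(\un-c_n\theta_n^0(\un)\big)
\]
satisfy (2).
\end{proof}

For the third stage we use the following theorem of Ameur \cite{Ameur}; see also \cite[Section 2]{AmeurSurvey}. Let $V$ and $V'$ be finite-dimensional complex spaces, each with two Hilbert norms $\|\cdot\|_0$ and $\|\cdot\|_1$, and put
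\[
K(r,z):=\inf\{\|z_0\|_0^2+r\|z_1\|_1^2:\ z=z_0+z_1\}.
\]
\emph{If $z\in V$ and $z'\in V'$ satisfy $K(r,z')\le K(r,z)$ for all $r>0$, then $z'=Sz$ for a linear map $S:V\to V'$ that is a contraction for both norms.} Compare the next lemma with the results on Gaussian shift models in \cite{YT}.

\begin{lem}\label{lem:gaussian}
Let $s=[\sigma,\ell]$ be a state model, let $y$ be a model, and let $\omega\in\cS'$. Suppose that $\omega_1\ge\omega$ is a faithful positive functional with $K_t(y;\omega_1)\le K_t(s)$ for all $t\in[0,1/2]$. Then there is a UCP map $\Xi:\cM\to\cM_\omega$ such that $\gamma_\omega\circ\Xi=\gamma$ and
\[
\|\Xi(Z)\Omega_\omega-\Phi_\omega(L')\Omega_\omega\|\le\|Z\Omega-\Phi(\ell)\Omega\|,\qquad Z\in\cM .
\]
\end{lem}

\begin{proof}
Give $\cT=\ker\sigma$ the norms $\sigma(Z^*Z)^{1/2}$ and $\sigma(ZZ^*)^{1/2}$, and give $\cT'$ the two norms defined in the same way by $\omega_1$. In both spaces $K_t=t^{-1}K(t/(1-t),\cdot)$ for $0<t<1$. Since $K_t=K_{1-t}$, Ameur's theorem provides a map $S:\cT\to\cT'$ with $S\ell=L'$ that contracts both norms. The map $Z\mapsto S(Z^*)^*$ has the same properties. After averaging the two, we may assume that $S$ preserves adjoints.

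As $\omega\le\omega_1$, the form $\Gamma_0(Y,Z):=\sigma(Y^*Z)-\omega((SY)^*SZ)$ on $\cT$ is positive semi-definite. Let $(W_0,\Omega_0)$ be the Gaussian system of $(\cT_h,\Gamma_0)$, and let $\gamma_0$ be the vector state of $\Omega_0$. The unitaries $\tilde W(\xi):=W_\omega(S\xi)\otimes W_0(\xi)$ and the vector $\Omega_\omega\otimes\Omega_0$ satisfy \eqref{eq:weyl} for the form of $\sigma$. Hence there is an isometry $V$ with $V\Omega=\Omega_\omega\otimes\Omega_0$ and $VW(\xi)=\tilde W(\xi)V$.

Let $\mathcal B$ be the von Neumann algebra generated by the $\tilde W(\xi)$. The map $B\mapsto V^*BV$ is a normal $*$-homomorphism of $\mathcal B$ onto $\cM$. Its kernel is $\mathcal B(\un-e)$ for a central projection $e$ with $eV=V$. Let $j:\cM\to\mathcal Be$ be the inverse of its restriction to $\mathcal Be$, so that $j(Z)V=VZ$. Then
\[
\Xi(Z):=(\id\otimes\gamma_0)\big(j(Z)+\gamma(Z)(\un-e)\big)
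\]
is a UCP map into $\cM_\omega$ with $\gamma_\omega\circ\Xi=\gamma$.

We have $\Xi(Z)\Omega_\omega=V_0Z\Omega$, where $V_0$ is the contraction obtained by composing $V$ with the partial inner product against $\Omega_0$. Differentiating
\[
V_0W(r\ell)\Omega=e^{-r^2\Gamma_0(\ell,\ell)/2}W_\omega(rL')\Omega_\omega
\]
at $r=0$ gives $V_0\Phi(\ell)\Omega=\Phi_\omega(L')\Omega_\omega$, and the stated inequality follows.
\end{proof}

These constructions depend on the input $\omega$. We now glue them together by means of the center of the fluctuation algebra.

\begin{thm}\label{thm:comparison}
If $F_\nu(y)\le F_\nu(x)$ for all $\nu\in\cP$, then $F(y)\le F(x)$.
\end{thm}

\begin{proof}
We have $F_\nu(\mathsf c)=1$ for all $\nu$. Replacing $x$ by $x\otimes r\mathsf c$ and letting $r\to0$ at the end, we may assume that $(1+r_0)F_\nu(y)<F_\nu(x)$ for some $r_0>0$ and all $\nu$.

In this proof $\fA$, $\gamma_\omega$ and $T_\varepsilon$ refer to $y$, and $\|T\|_\omega:=\gamma_\omega(T^*T)^{1/2}$. Fix $0<\eta<1$. By \eqref{eq:Teps},
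\[
\pi_\omega(T_\varepsilon)=e^{\varepsilon^2\omega(L'^2)/2}\,\varepsilon^{-1}\sin(\varepsilon\Phi_\omega(L')),
\]
and $\Phi_\omega(L')$ is Gaussian with variance at most $\|L'\|^2$. So we can choose $0<\varepsilon\le\eta$ such that
\begin{equation}\label{eq:eps}
\|\pi_\omega(T_\varepsilon)\Omega_\omega-\Phi_\omega(L')\Omega_\omega\|<\eta\qquad\text{for all }\omega\in\cS'.
\end{equation}

\emph{Step 1: one input.} Fix $\omega\in\cS'$, and put $\omega_1=\omega+r_0\omega_0$ with $\omega_0\in\cS'$ faithful. The continuous function $g(t)=K_t(y;\omega_1)$ satisfies $\int g\,d\nu\le(1+r_0)F_\nu(y)<F_\nu(x)$. Lemma \ref{lem:minimax} gives $n$ and $s$ with $x_n\succeq s$ and $K_t(s)>g(t)$.

Apply Lemmas \ref{lem:finite} and \ref{lem:gaussian} to $s$. We obtain a state model $[\tau,\ell^\flat]$ on $M_N$ and a UCP map $\beta=\Xi\circ\beta_0:M_N\to\cM_\omega$. In view of \eqref{eq:eps},
\[
\gamma_\omega\circ\beta=\tau,\qquad\|(\beta(\ell^\flat)-\pi_\omega(T_\varepsilon))\Omega_\omega\|<2\eta .
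\]
Moreover $x_{nk}\succeq s_k$ for all $k$. So by Lemma \ref{lem:finite}(2), for every large multiple $q$ of $n$ there is a UCP map $\theta:M_d^{\otimes q}\to M_N$ with
\begin{equation}\label{eq:theta}
\tau\circ\theta=0\ \text{ on }\cT_q,\qquad\|\theta(L_q)-\ell^\flat\|<\eta .
\end{equation}

Choose $\delta\in(0,1)$ with $2\delta\|\ell^\flat\|<\eta$. By Lemma \ref{lem:kaplansky} there is a UCP map $\tilde\beta:M_N\to\fA$ such that, for $\varphi=\omega$,
\begin{equation}\label{eq:open}
\tau^\varphi:=\delta^{-1}\big(\tau-(1-\delta)\gamma_\varphi\circ\tilde\beta\big)\ \text{ is a faithful state,}\qquad\|\tilde\beta(\ell^\flat)-T_\varepsilon\|_\varphi<2\eta .
\end{equation}
By continuity, \eqref{eq:open} holds for all $\varphi$ in a neighborhood of $\omega$ in $\cS'$. This neighborhood does not depend on $q$.

\emph{Step 2: all inputs.} Cover $\cS'$ by finitely many such neighborhoods, and mark their data by an index $i$. Let $(\chi_i)$ be a subordinate continuous partition of unity. Choose one $q$ for which all the maps $\theta_i$ in \eqref{eq:theta} exist. Define $\Psi^i:M_{N_i}\to\fA$ by
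\[
\Psi^i(Z):=(1-\delta_i)\hat\chi_i\tilde\beta_i(Z)+\delta_i\hat f_{i,Z},\qquad f_{i,Z}(\varphi):=\chi_i(\varphi)\tau_i^\varphi(Z).
\]
The first term is completely positive because $\hat\chi_i$ is central and positive. The second is a positive map with commutative range, so it is completely positive too. By \eqref{eq:central} and \eqref{eq:open},
\[
\Psi^i(\un)=\hat\chi_i,\qquad\gamma_\varphi\circ\Psi^i=\chi_i(\varphi)\tau_i\qquad\text{for all }\varphi\in\cS'.
\]
Hence $\Psi:=\sum_i\Psi^i\circ\theta_i$ is a UCP map from $M_d^{\otimes q}$ to $\fA$, and every $\gamma_\varphi\circ\Psi$ vanishes on $\cT_q$.

The map $\pi_\varphi\circ\Psi^i$ equals $\chi_i(\varphi)$ times the map $(1-\delta_i)\pi_\varphi\circ\tilde\beta_i+\delta_i\tau_i^\varphi(\cdot)\un$, which is UCP whenever $\chi_i(\varphi)>0$. So \eqref{eq:theta} and \eqref{eq:open} give
\begin{equation}\label{eq:error}
\|\Psi(L_q)-T_\varepsilon\|_\varphi\le\sum_i\chi_i(\varphi)\big(\eta+2\delta_i\|\ell_i^\flat\|+2\eta\big)\le4\eta,\qquad\varphi\in\cS'.
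\end{equation}

\emph{Step 3: back to finitely many copies.} Let $\Psi_m$ be admissible lifts of $\Psi$ from Proposition \ref{prop:lifting}, and put $Q_m=\Psi_m(L_q)\in\cT'_m$. By (F2), $F[Q_m]\le F(x_q)=F(x)$. Lemma \ref{lem:distance}, applied to $(T_\varepsilon-\Psi(L_q))^2$, and \eqref{eq:error} show that
\[
\limsup_m\big\|\Theta'^{\otimes m}\big((T_{\varepsilon,m}-Q_m)^2\big)\big\|\le16\eta^2 .
\]
Proposition \ref{prop:bound} and \eqref{eq:approx} now yield
\[
F(y)^{1/3}\le F(x)^{1/3}+(16C\eta^2)^{1/3}+\big(C\eta^4e^{\|L'\|^2}\big)^{1/3}.
\]
Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{Classification results}\label{sect:classification}

For a model $x$ define $h_x\in C(\cP)$ by $h_x(\nu)=F_\nu(x)$. By Theorem \ref{thm:functionals},
\[
h_{x\otimes y}=h_x+h_y,\qquad h_{rx}=r^2h_x,\qquad h_{\mathsf c}=1 .
\]

\begin{lem}\label{lem:dense}
The functions $h_s$, with $s$ a state model, separate the points of $\cP$. The differences $h_x-h_y$, with $x,y$ arbitrary models, are dense in the real continuous functions on $\cP$.
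\end{lem}

\begin{proof}
By \eqref{eq:petz}, the values of $F_\nu$ at off-diagonal tangent vectors of qubit states determine the function
\[
u\mapsto\int\Big(\frac1{1+t(u-1)}+\frac1{1+(1-t)(u-1)}\Big)d\nu(t),\qquad u>0 .
\]
Its Taylor coefficients at $u=1$ give the moments of the symmetrization of $\nu$ about $1/2$, and these determine $\nu$.

Let $s^k=(\sigma_k,X_k)$, $1\le k\le a$, be state models. After tensoring with models whose tangent vector is zero, we may assume that they have the same size. Consider the channel with classical input
\[
x=\Big(\sum_ke_{kk}\otimes\sigma_k,\ \sum_ke_{kk}\otimes X_k\Big).
\]
Clearly $x\succeq s^k$ for each $k$. Block diagonal competitors in \eqref{eq:defK} give $K_t(x;\rho)\le\sum_k\rho_{kk}K_t(s^k)$. Therefore
\begin{equation}\label{eq:max}
h_x=\max_kh_{s^k}.
\end{equation}
The functions \eqref{eq:max} form a convex cone that is closed under maxima. Their differences thus form a vector lattice which contains the constants and separates points. It is dense by the lattice form of the Stone--Weierstrass theorem.
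\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:states} and \ref{thm:channels}]
The functionals \eqref{eq:petz} and \eqref{eq:main} satisfy (F1)--(F3) by Theorem \ref{thm:functionals}.

Conversely, let $F$ satisfy the axioms, on all models or on state models. The differences $h_x-h_y$, with $x,y$ in the domain of $F$, form a linear subspace of $C(\cP)$ that contains the constants. By Theorem \ref{thm:comparison} and (F3), the rule
\[
h_x-h_y\mapsto F(x)-F(y)
\]
is well defined and positive. It is linear by (F1) and (F3). By the Hahn--Banach and Riesz theorems, it is given by a finite positive measure $\mu$ on $\cP$. This is \eqref{eq:main}. For channels, $\mu$ is unique by Lemma \ref{lem:dense}.

For a state model, $F_\nu(s)=\int K_t(s)\,d\nu(t)$ is linear in $\nu$. So \eqref{eq:main} becomes \eqref{eq:petz} for the measure $\int_{\cP}\nu\,d\mu(\nu)$. Its mass is $F(\mathsf c)$, and it is unique by the first part of Lemma \ref{lem:dense}.
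\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Joint convexity passes from the $F_\nu$ to $F$. It implies continuity, because the models of a given size form a relatively open convex set. Each $F_\nu$ is even in $X$ and positive for $X\ne0$. So $F^{1/2}$ is positively homogeneous with a convex symmetric unit ball, and it is a norm.

(2) For $u,v>0$, the function $t\mapsto(tu+(1-t)v)^{-1}+(tv+(1-t)u)^{-1}$ is convex and symmetric about $1/2$, so it is non-increasing on $[0,1/2]$. Hence $F_{\delta_{1/2}}\le F_\nu\le F_{\delta_0}$ on state models, and then on all models by \eqref{eq:regularization}. The formula for $F_{\delta_0}$ is read off from \eqref{eq:defK}.

(3) On commuting pairs $(\sigma,X)$, every $F_\nu$ is the Fisher information, so the formula follows from \eqref{eq:max}. A maximum of two or more non-zero quadratic forms in independent variables is not quadratic.

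(4) The first statement was shown in the preceding proof. A point of $\cP$ is the barycenter of only one probability measure exactly when it is extreme, that is, when it is a point mass.
\end{proof}

Finally we allow $J\ge0$ in the definition of a model, keeping the same definitions of $rx$, $\otimes$ and $\succeq$. For $0<\varepsilon<1$ put $x^\varepsilon:=((1-\varepsilon)J+\varepsilon\un/b,(1-\varepsilon)X)$.

\begin{prop}\label{prop:boundary}
The lower semicontinuous $[0,\infty]$-valued functions on this larger class that satisfy {\rm(F1)--(F3)} and are finite for $J>0$ are exactly
\[
F(x)=\int_{\cP}\lim_{\varepsilon\downarrow0}F_\nu(x^\varepsilon)\,d\mu(\nu),
\]
where $\mu$ is a finite positive Borel measure on $\cP$.
\end{prop}

\begin{proof}
Depolarizing the output shows that $x\succeq x^\varepsilon\succeq x^{\varepsilon'}$ for $\varepsilon<\varepsilon'$. Hence a lower semicontinuous monotone $F$ is the increasing limit of $F(x^\varepsilon)$ as $\varepsilon\downarrow0$. The formula follows from Theorem \ref{thm:channels} and monotone convergence.

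Conversely, the formula takes the limit of the convex function \eqref{eq:main} along segments that start at the interior point $(\un/b,0)$. So it defines the lower semicontinuous closure of that function \cite[Theorem 7.5]{Rockafellar}, and it clearly satisfies (F1). If $y=Sx$ for a superchannel $S$, then $x^\varepsilon\succeq(Sx^\varepsilon)^\varepsilon$ and $(Sx^\varepsilon)^\varepsilon\to y$, which gives (F2). For (F3), note that $x\otimes y\succeq x^\varepsilon\otimes y^\varepsilon$ and $x^\varepsilon\otimes y^\varepsilon\to x\otimes y$. Hence $F(x\otimes y)=\lim_\varepsilon(F(x^\varepsilon)+F(y^\varepsilon))$.
\end{proof}

\begin{rem}
Additivity cannot be dropped from Theorem \ref{thm:states}, as the squares of the norms \eqref{eq:zhang} show, and we do not classify non-additive monotone norms. Nor can (F3) be weakened to $F(x^{\otimes n})=nF(x)$: the maximum of two incomparable Petz metrics has this property but is not quadratic. The degree in (F1) matters as well. The largest eigenvalue of the score $L$ is monotone, additive and homogeneous of degree one.
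\end{rem}

\begin{thebibliography}{99}

\bibitem{RZ} M. H. A. Al-Rashed and B. Zegarli\'nski, \emph{Monotone norms and Finsler structures in noncommutative spaces}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{17} (2014).

\bibitem{Ameur} Y. Ameur, \emph{The Calder\'on problem for Hilbert couples}, Ark. Mat. \textbf{41} (2003), 203--231.

\bibitem{AmeurSurvey} Y. Ameur, \emph{Interpolation between Hilbert spaces}, arXiv:1401.6090.

\bibitem{Araki} H. Araki, \emph{A lattice of von Neumann algebras associated with the quantum theory of a free Bose field}, J. Math. Phys. \textbf{4} (1963), 1343--1362.

\bibitem{Arveson} W. B. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{Chentsov} N. N. Chentsov, \emph{Statistical Decision Rules and Optimal Inference}, Amer. Math. Soc., 1982.

\bibitem{CDP} G. Chiribella, G. M. D'Ariano and P. Perinotti, \emph{Transforming quantum operations: quantum supermaps}, Europhys. Lett. \textbf{83} (2008), 30004.

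\bibitem{FI} A. Fujiwara and H. Imai, \emph{A fibre bundle over manifolds of quantum channels and its application to quantum statistics}, J. Phys. A \textbf{41} (2008), 255304.

\bibitem{GL} R. D. Gill and B. Y. Levit, \emph{Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound}, Bernoulli \textbf{1} (1995), 59--79.

\bibitem{GVV} D. Goderis, A. Verbeure and P. Vets, \emph{Non-commutative central limits}, Probab. Theory Related Fields \textbf{82} (1989), 527--544.

\bibitem{GJ} M. Gu\c{t}\u{a} and A. Jen\v{c}ov\'a, \emph{Local asymptotic normality in quantum statistics}, Comm. Math. Phys. \textbf{276} (2007), 341--379.

\bibitem{Hayashi} M. Hayashi, \emph{Comparison between the Cram\'er--Rao and the mini-max approaches in quantum channel estimation}, Comm. Math. Phys. \textbf{304} (2011), 689--709.

\bibitem{KG} J. Kahn and M. Gu\c{t}\u{a}, \emph{Local asymptotic normality for finite dimensional quantum systems}, Comm. Math. Phys. \textbf{289} (2009), 597--652.

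\bibitem{LR99} A. Lesniewski and M. B. Ruskai, \emph{Monotone Riemannian metrics and relative entropy on noncommutative probability spaces}, J. Math. Phys. \textbf{40} (1999), 5702--5724.

\bibitem{LR74} E. H. Lieb and M. B. Ruskai, \emph{Some operator inequalities of the Schwarz type}, Adv. Math. \textbf{12} (1974), 269--273.

\bibitem{Mat1} K. Matsumoto, \emph{On the monotone metric of classical channel and distribution spaces: asymptotic theory}, arXiv:1001.3547.

\bibitem{Mat2} K. Matsumoto, \emph{On metric of quantum channel spaces}, arXiv:1006.0300.

\bibitem{MC} E. A. Morozova and N. N. Chentsov, \emph{Markov invariant geometry on manifolds of states}, J. Soviet Math. \textbf{56} (1991), 2648--2669.

\bibitem{MPST} X. Mu, L. Pomatto, P. Strack and O. Tamuz, \emph{From Blackwell dominance in large samples to R\'enyi divergences and back again}, Econometrica \textbf{89} (2021), 475--506.

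\bibitem{Petz90} D. Petz, \emph{An Invitation to the Algebra of Canonical Commutation Relations}, Leuven Univ. Press, 1990.

\bibitem{Petz96} D. Petz, \emph{Monotone metrics on matrix spaces}, Linear Algebra Appl. \textbf{244} (1996), 81--96.

\bibitem{PST} L. Pomatto, P. Strack and O. Tamuz, \emph{Stochastic dominance under independent noise}, J. Polit. Econ. \textbf{128} (2020), 1877--1900.

\bibitem{RW} G. A. Raggio and R. F. Werner, \emph{Quantum statistical mechanics of general mean field systems}, Helv. Phys. Acta \textbf{62} (1989), 980--1003.

\bibitem{Rockafellar} R. T. Rockafellar, \emph{Convex Analysis}, Princeton Univ. Press, 1970.

\bibitem{Roy} P. Roy, \emph{Characterization of additive quantum R\'enyi divergences}, arXiv:2612.50025.

\bibitem{Strassen} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965), 423--439.

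\bibitem{Whitmeyer} M. Whitmeyer, \emph{Two moments for risk-monotone additive statistics}, arXiv:2608.10883.

\bibitem{YT} K. Yamaguchi and H. Tajima, \emph{Quantifying symmetry breaking with metric adjusted quantum geometric tensors}, arXiv:2609.11926.

\bibitem{Zhang} H. Zhang, \emph{Some convexity and monotonicity results of trace functionals}, Ann. Henri Poincar\'e \textbf{25} (2024).

\bibitem{ZJ} S. Zhou and L. Jiang, \emph{Asymptotic theory of quantum channel estimation}, PRX Quantum \textbf{2} (2021), 010343.

\end{thebibliography}
\end{document}
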